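\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\noN}[1]{\overline{N}(#1)}

\title[Seidel Minors: a Direct Proof]{Seidel Minors and Permutation Graphs:\\ a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Permutation graphs are the inversion graphs of pairs of linear orders. The Seidel
minors of a graph are obtained by deleting vertices and by exchanging edges and
non-edges between the neighbors and the non-neighbors of a vertex. Limouzy derived
a list of forbidden Seidel minors for permutation graphs from Gallai's list of
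forbidden induced subgraphs, and asked for a direct proof.

We give a short direct proof, which relies on no earlier result. It shows that one
graph on seven vertices is missing from the original list. The correct statement is
that the permutation graphs are the graphs with no Seidel minor among $C_5$, $C_7$,
$XF_1^3$, $XF_6^2$, $XF_5^{2n+3}$ $(n\geqslant0)$, $C_{2n}$ $(n\geqslant3)$ and
their complements. The same proof gives the forbidden Seidel minors of
comparability graphs.
\end{abstract}

\maketitle

\section{Introduction}

When a hereditary class of graphs is closed under a local operation, its forbidden
induced subgraphs can often be replaced by a much shorter list of forbidden minors.
A well known example is due to Bouchet \cite{Bouchet}: under local complementation,
circle graphs have only three obstructions.

Limouzy \cite{Limouzy} found such an operation for permutation graphs. It is called
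Seidel complementation, after the related Seidel switch \cite{Seidel}. It has since
been studied on $(P_5,\text{house},\text{bull})$-free graphs by Fouquet and
Vanherpe \cite{FV}, and in connection with width parameters by Gurski and Weishaupt
\cite{GW}.

The main theorem of \cite{Limouzy} lists the forbidden Seidel minors of permutation
graphs. Its proof starts from Gallai's classification of the minimal
non-comparability graphs \cite{Gallai} (see \cite{KSS} for drawings), which yields
18 individual graphs and 14 infinite families in the count of \cite{Limouzy}. These
are then reduced one by one. Nearly all the difficulty thus lies in Gallai's long
case analysis, and Limouzy asked whether it can be avoided. We know of no earlier
proof that avoids it.

In this paper we give such a proof. We show that \emph{a graph is a permutation
graph if and only if it has no Seidel minor among}
\begin{equation}\label{eq:list}
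C_5,\quad C_7,\quad XF_1^3,\quad XF_6^2,\quad XF_5^{2n+3}\ (n\geqslant0),\quad
C_{2n}\ (n\geqslant3)
\end{equation}
\emph{and their complements.}

This list differs from that of \cite{Limouzy} in two places, and both changes are
necessary. The first is typographical: the even cycles are printed there as
``$C_{2n}$, $n\geqslant6$'', where length at least $6$ is meant. The second is the
graph $XF_1^3$, \emph{without which the statement is false}. In \cite{Limouzy} the
graphs $XF_1^{2n+3}$ are discarded because they have $XF_5^{2n+1}$ as a Seidel
minor, but for $n=0$ that minor is a permutation graph.

Our proof uses Seidel complementation from the start, so that Gallai's list is
never produced. In a minimal graph whose complement has no transitive orientation,
we choose a vertex $w$ whose non-neighborhood $W$ is connected. All non-edges
leaving $W$ must be oriented the same way, and we take a shortest forcing sequence
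that contradicts this. Minimality makes the sequence so rigid that we may assume
that $w$ has degree one or two. Three short arguments then identify the graph.

Several tools are borrowed, although we prove all that we use. Forcing sequences go
back to Ghouila-Houri \cite{GhouilaHouri}, Gilmore and Hoffman \cite{GH} and Gallai
\cite{Gallai}. Proposition~\ref{prop:closed} is a rotation of a poset in the sense
of Pach, Pinsker, Pongr\'acz and Szab\'o \cite{PPPS}. The choice of $w$ is a
standard device, familiar from Dirac's theorem on chordal graphs (compare
\cite{BB}). Lemma~\ref{lem:exists} uses the vertex partitioning of McConnell and
Spinrad \cite{MS}. The sequences that appear in Lemma~\ref{lem:rigid} are akin to
the pin sequences of \cite{BHV} and the chains of \cite{CKOS}.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:modules} describes the
minimal graphs that are not cocomparability graphs, and Section~\ref{sec:perm}
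proves the main theorem. Section~\ref{sec:equiv}, which is not needed for that
proof, shows that no graph can be dropped from \eqref{eq:list}.

\section{Definitions and notations}\label{sec:def}

Graphs are finite and simple. For a vertex $v$ of $G=(V,E)$ we write $N(v)$ for its
neighborhood, $N[v]=N(v)\cup\{v\}$ and $\noN{v}=V\setminus N[v]$. A set of vertices
is \emph{connected} if it induces a connected graph. Two disjoint sets are
\emph{anticomplete} if no edge joins them. A \emph{hole} is an induced cycle of
length at least $5$.

A vertex $z$ \emph{splits} a set $X$ if it is adjacent to some but not all vertices
of $X$. It \emph{singles out} $x$ in $X$ if $x\in X$ and $N(z)\cap X$ is $\{x\}$ or
$X\setminus\{x\}$. A \emph{module} is a set split by no vertex outside it.

\begin{definition}[Seidel complement, Seidel minor \cite{Limouzy}]
The graph $G*v$ is obtained from $G$ by exchanging edges and non-edges between
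$N(v)$ and $\noN{v}$. A graph obtained from $G$, up to isomorphism, by a sequence
of such operations is \emph{Seidel equivalent} to $G$. If vertex deletions are also
allowed, it is a \emph{Seidel minor} of $G$.
\end{definition}

Clearly $G*v*v=G$ and $\co{G*v}=\co{G}*v$. Moreover,
\begin{equation}\label{eq:delta}
\text{the neighborhood in $G*v$ of a vertex $y\in\noN{v}$ is }
N(v)\mathbin{\Delta}N(y).
\end{equation}

\begin{definition}[The obstructions]
Let $n\geqslant0$, and start from a path $p_0p_1\dots p_{n+2}$.
\begin{itemize}
\item $XF_1^n$ has one more vertex $c$, adjacent to $p_1,\dots,p_{n+1}$.
\item $XF_5^n$ has two more vertices: $c$, adjacent to $p_0,\dots,p_{n+1}$, and
$d$, adjacent to $p_1,\dots,p_{n+2}$.
\item $XF_6^n$ is $XF_5^n$ plus the edge $cd$.
\end{itemize}
We also use two auxiliary graphs built on a cycle $x_1x_2x_3x_4$. The graph $F_1$
has a pendant vertex at each of $x_1,x_2,x_3$. The graph $F_2$ has a pendant vertex
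at each of $x_1,x_2$, and a seventh vertex adjacent to $x_3$ and $x_4$.
\end{definition}

\begin{proposition}\label{prop:id}
For $n\geqslant0$ and any vertex $v$ of $C_{n+6}$,
\[
C_{n+6}*v-v\;\cong\; XF_5^n\;\cong\; XF_1^{n+2}*p_0-p_0,\qquad
\co{XF_6^2}*c\cong F_1,\qquad \co{XF_1^3}*c\cong F_2 .
\]
\end{proposition}

\begin{proof}
In $C_{n+6}*v-v$ the path is $\noN{v}$, and the former neighbors of $v$ serve as
$c$ and $d$. In $XF_1^{n+2}*p_0-p_0$ the path is $p_2\dots p_{n+4}$, and $p_1$
serves as $d$. The graph $\co{XF_6^2}*c$ is the cycle $p_0p_3p_4d$ plus the edges
$p_0p_2$, $p_3p_1$, $p_4c$. The graph $\co{XF_1^3}*c$ is the cycle $p_1p_4p_5p_0$
plus the edges $p_1p_3$, $p_4p_2$, $cp_5$, $cp_0$.
\end{proof}

\section{Modules and cocomparability graphs}\label{sec:modules}

In this section we show that cocomparability graphs are closed under Seidel minors,
and we study the minimal graphs outside this class.

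\subsection{Cocomparability graphs}

A \emph{comparability graph} is a graph with a transitive orientation, and a
\emph{cocomparability graph} is the complement of one. Thus $G$ is a
cocomparability graph when its edges join exactly the incomparable elements of some
partial order, which we call an order \emph{for} $G$.

\begin{proposition}\label{prop:closed}
Seidel minors of cocomparability graphs are cocomparability graphs.
\end{proposition}

\begin{proof}
Deletion is clear. Let $<$ be an order for $G$, and let $L$ and $R$ be the sets of
vertices below and above $v$. Let $\prec$ agree with $<$ on each of $L$, $R$ and
$N(v)$. For $l\in L$, $r\in R$ and $x\in N(v)$, put $r\prec v\prec l$ and
$r\prec l$; put $r\prec x$ if $rx\in E$; and put $x\prec l$ if $xl\in E$. Two
vertices are unrelated by $\prec$ exactly when they are adjacent in $G*v$. Since
$r<x$ never holds, $r\prec x$ means $x\not<r$, and this is preserved by decreasing
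$r$ in $R$ or increasing $x$ in $N(v)$. The dual statement holds for $x\prec l$.
Hence $\prec$ is transitive.
\end{proof}

\begin{definition}[Steps]
A \emph{pair} is an ordered pair $(x,y)$ of distinct non-adjacent vertices, and its
\emph{reverse} is $(y,x)$. If $z$ splits a pair, then replacing the neighbor of $z$
in this pair by $z$ gives another pair. This operation is a \emph{step}. Steps are
reversible, and two pairs are \emph{linked} if a sequence of steps joins them.
\end{definition}

In other words, a step slides one coordinate along an edge, keeping the two
coordinates non-adjacent. In an order for $G$, if $x<y$ and $z$ is incomparable to
$x$ but comparable to $y$, then $z<y$; similarly for the second coordinate. So
\begin{equation}\label{eq:norev}
\text{in a cocomparability graph, no pair is linked to its reverse.}
\end{equation}

\subsection{Critical graphs}

A graph is \emph{critical} if it is not a cocomparability graph, but all its Seidel
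minors with fewer vertices are. By Proposition~\ref{prop:closed}, a graph Seidel
equivalent to a critical graph is critical. A vertex $w$ is \emph{extreme} if
$\noN{w}$ is connected and has at least two vertices.

\begin{lemma}\label{lem:extreme}
A critical graph $G$ has no module $X$ with $1<|X|<|V|$, it is connected, and it
has an extreme vertex.
\end{lemma}

\begin{proof}
Given such a module $X$, take an order for the graph in which $X$ is reduced to one
vertex, and substitute for that vertex an order for $G[X]$. This is an order for
$G$, a contradiction. As $|V|\geqslant4$, it follows that $G$ and $\co G$ are
connected. So $\co G$ has an induced path on three vertices, that is, some edge of
$G$ is anticomplete to a vertex.

Choose a maximal connected set $W$ with $|W|\geqslant2$ such that the set $X$ of
vertices anticomplete to $W$ is non-empty. By maximality, each vertex outside
$W\cup X$ is adjacent to all of $X$. So $X$ is a module, $X=\{w\}$, and
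$\noN{w}=W$.
\end{proof}

For the rest of this section, $G$ is critical and $w$ is an extreme vertex.
Whenever $w$ is extreme, we write $W=\noN{w}$ and $N=N(w)$.

\begin{definition}[Conflict]
A \emph{conflict} at $w$, of \emph{length} $k$, is a sequence of pairs
$e_0,\dots,e_k$ of $G-w$, each obtained from the previous one by a step, with
$e_0\in W\times N$ and $e_k\in N\times W$.
\end{definition}

All pairs in $W\times N[w]$ are linked to each other: the second coordinate can
move to $w$, and then the first can move freely in $W$. Hence a conflict links a
pair to its reverse.

\begin{lemma}\label{lem:span}
If the vertices of a conflict lie in $W'\cup N'$, where $W'\subseteq W$ is
connected and $N'\subseteq N$, then $W'=W$ and $N'=N$.
\end{lemma}

\begin{proof}
The preceding observation applies in the subgraph induced by $W'\cup N'\cup\{w\}$.
By \eqref{eq:norev} this subgraph is not a cocomparability graph, so it is $G$.
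\end{proof}

\begin{lemma}\label{lem:exists}
There is a conflict at $w$. In a shortest one, $k\geqslant2$ and the \emph{inner}
pairs $e_1,\dots,e_{k-1}$ lie all inside $W$ or all inside $N$.
\end{lemma}

\begin{proof}
Let $A$ be the set of pairs linked to those in $W\times N[w]$. Given an ordered
partition of $V$, call a pair $(x,y)$ \emph{forward} if the part of $x$ precedes
that of $y$. Choose an ordered partition whose forward pairs are all in $A$, with
as many parts as possible; $(W,N[w])$ is a candidate.

Suppose that a part $X$ has at least two vertices. Some $z\notin X$ splits it.
Replace $X$ by $X\cap N(z)$ and $X\setminus N(z)$, placing the former nearer to the
part of $z$. Each new forward pair is split by $z$, and the resulting step leads to
an old forward pair. This contradicts our choice, so the partition is a linear
order.

The forward pairs do not form an order for $G$, so there are forward pairs $(x,y)$
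and $(y,z)$ with $xz\in E$. One step leads from $(x,y)$ to $(z,y)$. Thus $A$
contains a pair and its reverse, and therefore some sequence of steps leads from
$W\times N[w]$ to $N[w]\times W$. Take a shortest one. It has an inner pair, since
a step changes only one coordinate. Each inner pair lies inside $W$ or inside
$N[w]$, and in the latter case it avoids $w$. Consecutive pairs share a vertex, so
all inner pairs lie on the same side. Finally $w$ splits no inner pair, so it
occurs in neither the first nor the last pair.
\end{proof}

\subsection{Shortest conflicts}

Fix a shortest conflict $e_0,\dots,e_k$, and let $S\in\{W,N\}$ be the side
containing its inner pairs. Its \emph{ends} are the vertex $s$ of $e_0$ and the
vertex $t$ of $e_k$ that lie outside $S$.

\begin{rem}[Symmetries]\label{rem:sym}
Reading a conflict backwards and reversing every pair gives a conflict, with $s$
and $t$ exchanged. We may also replace $G$ by $G*w$. This only complements the
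edges between $W$ and $N$, so the reverses of $e_1,\dots,e_{k-1}$ are the inner
pairs of a shortest conflict of $G*w$ with the same ends.
\end{rem}

For $0\leqslant j<k$ let $a_j$ be the vertex of $e_j$ that is not in $e_{j+1}$;
thus $a_0=s$. For $1\leqslant j<k$ let $U_j$ be the set of vertices of
$e_j,\dots,e_{k-1}$. The next lemma is the key to the proof.

\begin{lemma}\label{lem:rigid}
If $s\ne t$ and $0\leqslant j\leqslant k-3$, then $a_j$ does not split $U_{j+2}$.
Consequently $a_j$ singles out $a_{j+1}$ in $U_{j+1}$.
\end{lemma}

\begin{proof}
The second statement follows from the first, because $a_j$ splits $e_{j+1}$. Let
$j$ be the least index for which the first fails. Consecutive pairs share a vertex,
so $a_j$ splits some $e_i$ with $j+2\leqslant i<k$. This gives a step from $e_i$ to
a pair $f_j$ consisting of $a_j$ and a vertex of $U_{j+1}$. If $j>0$, then
$a_{j-1}$ singles out $a_j$ in $U_j$, so it splits $f_j$. This gives a step to a
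pair $f_{j-1}$ consisting of $a_{j-1}$ and a vertex of $U_j$. Continuing, we reach
a pair $f_0$ consisting of $s$ and a vertex of $S$.

If $f_0\in W\times N$, then $f_0,\dots,f_j,e_i,\dots,e_k$ is a shorter conflict. If
$f_0\in N\times W$, then $e_0,\dots,e_i,f_j,\dots,f_0$ is a conflict inside
$S\cup\{s\}$, contrary to Lemma~\ref{lem:span}.
\end{proof}

\begin{corollary}\label{cor:shape}
If $s\neq t$ and $k\geqslant3$, then one of the following holds.
\begin{enumerate}
\item[(i)] The inner pairs have vertex sets $\{m,p_1\},\dots,\{m,p_{k-1}\}$, where
$p_1\dots p_{k-1}$ is an induced path of $G$ anticomplete to $m$.
\item[(ii)] The inner pairs have vertex sets $\{p_1,p_2\},\dots,\{p_{k-1},p_k\}$,
where $p_1\dots p_k$ is an induced path of $\co G$ and $k\geqslant4$.
\end{enumerate}
In $U_1$, the end $s$ singles out the first vertex of the path, and $t$ the last.
\end{corollary}

\begin{proof}
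Suppose that four consecutive inner pairs, read in either direction, have vertex
sets $\{m,p\}$, $\{m,p'\}$, $\{m,p''\}$, $\{m',p''\}$. By Lemma~\ref{lem:rigid},
$p$ does not split $\{m,p'',m'\}$, so $pm'\notin E$. Then $m'$ splits $\{m,p\}$,
contrary to the same lemma in the other direction. Hence the steps between inner
pairs either all change the same coordinate, or alternate between the two. This
gives the vertex sets in (i) and (ii). By the lemma, $p_i$ has no neighbor among
$p_{i+2},p_{i+3},\dots$ in the first case, since it is not adjacent to $m$. It is
adjacent to all of them in the second case, since it is adjacent to $p_{i+2}$. The
last statement is the lemma for $j=0$, in both directions.
\end{proof}

\begin{corollary}\label{cor:degree}
One of $G$ and $G*w$ has an extreme vertex of degree one or two.
\end{corollary}

\begin{proof}
Suppose that $|N|\geqslant3$. By Lemma~\ref{lem:span}, $S=W$ would give
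$N=\{s,t\}$, so $S=N$. By the same lemma, $N=U_1$ and $W$ induces a path with ends
$s$ and $t$. In particular $k\geqslant3$, and $s\ne t$ since $|W|\geqslant2$. By
Lemma~\ref{lem:rigid} we may assume, passing to $G*w$ if necessary, that $a_1$ is
the only neighbor of $s$ in $N$. Then $s$ has degree two. Its non-neighbors are
$w$, the vertices of $U_2$, and a possibly empty subpath of $W$ ending at $t$. They
form a connected set, because $t$ splits $e_{k-1}$ and so has a neighbor in $U_2$.
\end{proof}

\section{Permutation graphs}\label{sec:perm}

We now identify the critical graphs and deduce the main theorem.

\begin{definition}[Permutation graph]
A graph is a \emph{permutation graph} if there are two linear orders on its
vertices that disagree on $\{x,y\}$ exactly when $xy$ is an edge.
\end{definition}

\begin{theorem}[\cite{DM,PLE}]\label{th:DM}
$G$ is a permutation graph if and only if $G$ and $\co G$ are comparability graphs.
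\end{theorem}

\begin{proof}
Either of the two linear orders orients both $G$ and $\co G$ transitively.
Conversely, transitive orientations of $G$ and $\co G$ together form a tournament
with no directed triangle, that is, a linear order. Reversing the orientation of
$G$ gives the second order.
\end{proof}

\begin{proposition}\label{prop:nec}
A hole is not a cocomparability graph. The graphs $C_7$, $XF_1^3$, $XF_6^2$, and
$XF_5^n$ for odd $n\geqslant3$, are not comparability graphs.
\end{proposition}

\begin{proof}
In a hole on $\mathbb Z_\ell$, the steps $(i,i+2),(i,i+3),(i+1,i+3)$ link $(0,2)$
to $(-2,0)$. Moving only the second coordinate links $(0,2)$ to $(0,-2)$. Now apply
\eqref{eq:norev}.

In a transitive orientation, two edges $xy,xz$ with $yz\notin E$ both leave $x$ or
both enter $x$. So sources and sinks alternate along an induced path or a hole,
which excludes $C_7$. In the other graphs $N(c)$ is connected in the complement, so
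we may assume that $c$ is a source. Write $n$ for the superscript. Then
$c\to p_{n+1}$ forces $p_{n+2}\to p_{n+1}$, so $p_0\to p_1$ if and only if $n$ is
even. But in $XF_1^3$ the arc $c\to p_1$ forces $p_0\to p_1$. In $XF_5^n$ it forces
$d\to p_1$, and then $p_0\to p_1$. In $XF_6^2$ the set $N(d)$ is connected in the
complement, so $d$ is a sink, and $p_1\to d$ forces $p_1\to p_0$.
\end{proof}

\subsection{Finite Families}

The three obstructions on seven vertices come from vertices of degree one and from
conflicts of length two.

\begin{lemma}\label{lem:path}
Let $xy$ be an edge of a graph $G$, and let $P$ be an induced path in $\noN{x}$
with at least five vertices. If $y$ splits the first and the last edge of $P$, then
$G$ or $G*x$ contains a hole or an induced $F_1$.
\end{lemma}

\begin{proof}
Write the adjacencies of $y$ along $P$ as a binary word. Passing to $G*x$
complements this word. A maximal block of two or more equal letters contains
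neither end of the word. So it gives a factor $10^i1$ with $i\geqslant2$, hence a
hole, in $G$ or in $G*x$. If there is no such block, the word begins with $01010$
in $G$ or in $G*x$, and these five vertices induce $F_1$ together with $x$ and $y$.
\end{proof}

\begin{proposition}\label{prop:one}
A critical graph $G$ with a vertex $w$ of degree one has a hole, $F_1$ or $F_2$ as
a Seidel minor.
\end{proposition}

\begin{proof}
Let $u$ be the neighbor of $w$. We first check that $w$ is extreme. Otherwise, for
each component $K$ of $G-u-w$, choose a neighbor $w_K$ of $u$ in another component.
By Lemmas~\ref{lem:extreme} and~\ref{lem:exists}, some sequence of steps joins a
pair to its reverse. Replace $w$ by $w_K$ whenever it is paired with a vertex of
$K$. The new sequence contradicts \eqref{eq:norev} for $G-w$.

Color a vertex of $W$ \emph{black} if it is adjacent to $u$, and \emph{white}
otherwise. Passing to $G*w$ exchanges the colors. A conflict with inner pairs in
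$W$ has the form $(m,u),(m,a),\dots,(b,m'),(u,m')$, with $m,m'$ white and $a,b$
black. By \eqref{eq:norev} for $G-w$ and for $G*w-w$, in every such conflict
\begin{equation}\label{eq:apart}
\text{no white path joins $m$ to $m'$, and no black path joins $a$ to $b$.}
\end{equation}
In particular $m\ne m'$ and $a\neq b$.

Take a shortest conflict. Its inner pairs lie in $W$, as $|N|=1$. There is at least
one pair between $(m,a)$ and $(b,m')$. None of these pairs is split by $u$, since
one of the two parts of the sequence would then give a shorter conflict. So their
vertices all have the same color, say white, and the inner pairs are
\[
(m,a),\ (m,r'),\ \dots,\ (r,m'),\ (b,m').
\]
Here $m,r$ lie in one component $D$ of the white subgraph and $m',r'$ in another
component $D'$. In $D\times D'$ the two coordinates move independently.

\smallskip\noindent\textbf{(1)} Suppose that $m\ne r$; the case $m'\neq r'$ is
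symmetric. Let $P$ be a shortest path from $m$ to $r$ in $D$. Since the conflict is
shortest, $a$ is adjacent to all of $P-m$, and $b$ to no vertex of $P-r$. Also
$am'\in E$, for otherwise the step from $(r,m')$ to $(a,m')$ would give a conflict
violating \eqref{eq:apart}. Now Lemma~\ref{lem:path} applies with $x=m'$, $y=a$,
and the path $P$ followed by $b,u,w$.

\smallskip\noindent\textbf{(2)} Suppose that $m=r$ and $m'=r'$. Then $am'$ and $bm$
are anticomplete edges, each with ends of both colors. Any two such edges carry a
conflict. By Lemma~\ref{lem:span}, $W$ consists of these two edges and a shortest
path between them. If $W$ induces a path, apply Lemma~\ref{lem:path} with $x=w$ and
$y=u$. Otherwise an interior vertex $q$ of the connecting path is adjacent to both
ends of one of the edges. By symmetry, $q$ is white and adjacent to $a$ and $m'$.
As $W\setminus\{m'\}$ is connected, Lemma~\ref{lem:span} shows that the edges $aq$
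and $bm$ are not anticomplete. By \eqref{eq:apart} we have $qm\notin E$, so
$qb\in E$. The cycle $ubqa$ and the vertices $w,m,m'$ induce $F_2$.
\end{proof}

It remains to consider critical graphs $G$ with the following property.
\begin{enumerate}
\item[(H)] No hole is a Seidel minor of $G$, and no graph Seidel equivalent to $G$
has a vertex of degree one.
\end{enumerate}
By \eqref{eq:delta}, the neighborhoods of two non-adjacent vertices of such a graph
never differ in exactly one vertex.

\begin{proposition}\label{prop:short}
Let $G$ be critical and satisfy \textup{(H)}. If there is a conflict of length two
at an extreme vertex $w$ of degree two, then $G$ is Seidel equivalent to
$\co{C_7}$.
\end{proposition}

\begin{proof}
Let $N=\{u,v\}$, and let the \emph{type} of $x\in W$ be $N(x)\cap N$. A conflict of
length two amounts to two vertices $x,y$ of types $\{u\}$ and $\{v\}$ such that
$xy$ or $uv$ is a non-edge. By Lemma~\ref{lem:span}, $W$ induces a path
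$p_1\dots p_\ell$ from $x$ to $y$. Passing to $G*w$ and exchanging the names $u,v$
preserves this situation. Some interior vertex of the path has non-empty type, for
otherwise $up_1\dots p_\ell v$ closes to a hole, through the edge $uv$ or through
$w$. In particular $\ell\geqslant3$.

Suppose that $\ell=3$. Then $p_2$ has non-empty type in both $G$ and $G*w$, so by
symmetry its type is $\{u\}$. If $uv\notin E$, then $wup_2p_3v$ is a hole. If
$uv\in E$, then $G*p_3$ is the hole $p_3p_2wup_1v$. Hence $\ell\geqslant4$.

The type of $p_3$ is not $\{u\}$, by (H) for $p_1$ and $p_3$. It is not $\{v\}$,
since $p_1$ and $p_3$ would give a conflict avoiding $p_\ell$, contrary to
Lemma~\ref{lem:span}. Passing to $G*w$ if necessary, we assume that it is empty.
Then $v$ has no neighbor $p_j$ with $3<j<\ell$, since
$(p_1,v),(p_1,p_j),\dots,(p_1,p_3),(u,p_3)$ would be a conflict avoiding $p_\ell$.

Suppose that $vp_2\notin E$. Then $up_2\notin E$, since $p_2$ and $p_\ell$ would
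give a conflict avoiding $p_1$. So $u$ has a neighbor $p_j$ with $j\geqslant4$, and
for the least such $j$ the cycle $up_1\dots p_j$ is a hole. Hence $vp_2\in E$. The
induced cycle $vp_2\dots p_\ell$ is not a hole, so $\ell=4$. Now (H) for $p_2$ and
$p_4$ gives $up_2\in E$, and (H) for $v$ and $p_3$ gives $uv\in E$. This determines
$G$, and the complement of $G*u$ is the cycle $up_3p_2wp_1vp_4$.
\end{proof}

\subsection{Infinite Families}

Longer conflicts are described by Corollary~\ref{cor:shape}. They give the only
infinite family apart from the holes.

\begin{proposition}\label{prop:two}
Let $G$ be critical and satisfy \textup{(H)}. If $G$ has an extreme vertex $w$ of
degree two, then $\co G$ has $C_7$, $XF_1^3$, or $XF_5^n$ for some odd
$n\geqslant3$, as a Seidel minor.
\end{proposition}

\begin{proof}
Take a shortest conflict at $w$. By Proposition~\ref{prop:short} we may assume that
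$k\geqslant3$. Then $|U_1|\geqslant3$, so $S=W$. By Lemma~\ref{lem:span},
$N=\{s,t\}$, so $s\ne t$. We follow the two cases of Corollary~\ref{cor:shape}.

\smallskip\noindent\textbf{(i)} Let $P=p_1\dots p_{k-1}$ and $p=p_{k-1}$. Passing
to $G*w$ if necessary, we assume that $p_1$ is the only neighbor of $s$ in $U_1$.
The conflict is then
\[
(m,s),\ (m,p_1),\ \dots,\ (m,p),\ (t,p),
\]
and $t$ is adjacent to all of $U_1$ except $p$. By Lemma~\ref{lem:span}, $W$
consists of $P$ and a shortest path from $m$ to $P$. Let $q$ be the neighbor of $m$
on this path.

Suppose that $q$ is anticomplete to $P$. Then all pairs in $\{m,q\}\times P$ are
linked inside $W$. If $sq\in E$, there is a conflict ending with $(q,p),(s,p)$ that
avoids $t$. If $tq\notin E$, there is one beginning with $(q,t),(q,p_1)$ that
avoids $s$. Otherwise $q$ can replace $m$ throughout, and $W\setminus\{m\}$ is
connected. Each case contradicts Lemma~\ref{lem:span}.

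So $W=P\cup\{m,q\}$, and $pq\in E$ because $p$ does not have degree one. Now
$N(m)=\{q,t\}$, and $\noN{m}$ induces the path $wsp_1\dots p_{k-1}$. Thus $m$ is
extreme, and $(w,q),(w,p),(t,p)$ is a conflict at $m$.
Proposition~\ref{prop:short} applies.

\smallskip\noindent\textbf{(ii)} As $k\geqslant4$, the set $\{p_1,\dots,p_k\}$ is
connected in $G$, so it is $W$. Passing to $G*w$ if necessary, we assume that $p_1$
is the only non-neighbor of $s$ in $W$. The conflict is then
\[
(p_1,s),\ (p_1,p_2),\ (p_3,p_2),\ (p_3,p_4),\ \dots,\ (t,p_j),
\]
where $j$ is the even one of $k-1$ and $k$.

If $k$ is even, then $p_k$ is the only non-neighbor of $t$ in $W$. We have
$st\in E$, for otherwise $wsp_kp_1t$ is a hole. So $\co G$ is $XF_1^{k-1}$, with
path $sp_1\dots p_kt$ and $c=w$. This is $XF_1^3$ if $k=4$. If $k\geqslant6$, it
has $XF_5^{k-3}$ as a Seidel minor by Proposition~\ref{prop:id}.

If $k$ is odd, then $p_k$ is the only neighbor of $t$ in $W$. We have $st\notin E$,
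for otherwise the steps $(p_1,s),(p_1,t),(p_{k-1},t)$ would show that $e_k$ is
linked to its reverse in $G-w$. So $\co G$ is $XF_5^{k-2}$, with path
$sp_1\dots p_k$, $c=t$ and $d=w$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{th:comp}
A graph is a comparability graph if and only if it has no Seidel minor among
$\co{C_n}$ $(n\geqslant5)$, $C_7$, $XF_1^3$, $XF_6^2$ and $XF_5^{2n+3}$
$(n\geqslant0)$.
\end{theorem}

\begin{proof}
Necessity follows from Propositions~\ref{prop:closed} and~\ref{prop:nec}. If $H$ is
not a comparability graph, then $\co H$ has a critical Seidel minor $G$. If (H)
fails, then $G$ has a hole, $F_1$ or $F_2$ as a Seidel minor, by
Proposition~\ref{prop:one}. So $H$ has the complement of a hole, $XF_6^2$ or
$XF_1^3$ as a Seidel minor, by Proposition~\ref{prop:id}. If (H) holds, then by
Lemma~\ref{lem:extreme} and Corollary~\ref{cor:degree} we may assume that $G$ has
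an extreme vertex of degree two, and Proposition~\ref{prop:two} applies.
\end{proof}

\begin{theorem}[Main Theorem]\label{th:main}
A graph is a permutation graph if and only if it has no Seidel minor among $C_5$,
$C_7$, $XF_1^3$, $XF_6^2$, $XF_5^{2n+3}$ $(n\geqslant0)$, $C_{2n}$ $(n\geqslant3)$
and their complements.
\end{theorem}

\begin{proof}
By Theorems~\ref{th:DM} and~\ref{th:comp}, the statement holds once the cycles
$C_{2n+9}$ $(n\geqslant0)$ are added to the list. They are redundant, since
$C_{2n+9}$ has $XF_5^{2n+3}$ as a Seidel minor by Proposition~\ref{prop:id}.
\end{proof}

\section{Seidel equivalence and minimality of the list}\label{sec:equiv}

In this section we check that every graph in \eqref{eq:list}, and in particular
$XF_1^3$, is needed.

The \emph{two-graph} $\Omega(G)$ is the hypergraph on $V$ whose members are the
triples spanning an odd number of edges \cite{Seidel}. It is unchanged by
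\emph{switching} at a set $X$, that is, by exchanging edges and non-edges between
$X$ and $V\setminus X$. Let $G^+$ be $G$ with an extra isolated vertex $\infty$.
Switching $G$ at $N(v)$ isolates $v$, and shows that
\begin{equation}\label{eq:omega}
\Omega(G)\cong\Omega\bigl((G*v-v)^+\bigr).
\end{equation}

\begin{lemma}\label{lem:omega}
$G$ and $H$ are Seidel equivalent if and only if $\Omega(G^+)\cong\Omega(H^+)$.
\end{lemma}

\begin{proof}
Switching $G^+$ at $N(v)$ gives $(G*v)^+$ with the names of $v$ and $\infty$
exchanged. This proves necessity. For sufficiency, it lets us assume that the
isomorphism fixes $\infty$, and the triples containing $\infty$ are then given by
the edges.
\end{proof}

\begin{proposition}\label{prop:min}
No graph in \eqref{eq:list} has another graph in \eqref{eq:list}, or the complement
of another, as a Seidel minor. In particular, Theorem~\ref{th:main} is false if
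$XF_1^3$ is left out.
\end{proposition}

\begin{proof}
We first consider Seidel minors with the same number of vertices. Switching
$XF_1^3$ at $\{c\}$, or $XF_6^2$ at $\{c,d\}$, gives $C_7$, whose two-graph has
$21$ triples. So for $G=C_7$, $XF_1^3$, $XF_6^2$, the two-graph $\Omega(G^+)$ has
$21+|E|=28$, $30$, $34$ triples. For the complements these numbers are subtracted
from $\binom83=56$, giving $28$, $26$, $22$. Next, by \eqref{eq:omega} and
Proposition~\ref{prop:id}, $\Omega((XF_5^n)^+)\cong\Omega(C_{n+6})$. This two-graph
has a transitive automorphism group, so $XF_5^n$ is Seidel equivalent only to
itself, as already shown in \cite{Limouzy}. It is not regular, so it is neither a
hole nor the complement of one. This covers all graphs of equal order in
\eqref{eq:list}.

It remains to show that all Seidel minors with fewer vertices are permutation
graphs. By Lemma~\ref{lem:omega}, the first deletion removes one point from
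$\Omega(G^+)$. So by \eqref{eq:omega} its result is Seidel equivalent to some $G-v$
or $G*v-v$.

Paths are permutation graphs, as the orders $0,2,1,4,3,\dots$ and
$1,0,3,2,5,4,\dots$ show. Removing a point from $\Omega(C_{n+6})$ leaves the
two-graph of a path. So the smaller Seidel minors of $XF_5^n$ are Seidel minors of
a path, hence permutation graphs. If $n$ is even or $n=1$, then $XF_5^n$ is not in
\eqref{eq:list} even up to complement (for $n=2$ the count of triples is $32$). It
is then a permutation graph by Theorem~\ref{th:main}. This settles $G*v-v$ for the
even holes, and also for $C_7$, $XF_1^3$ and $XF_6^2$, which share the two-graph
$\Omega(C_7)$. The case of $C_5$ is trivial.

Only the graphs $XF_1^3-v$ and $XF_6^2-v$ are left. The graph $XF_1^3-c$ is a path,
and $XF_6^2-d\cong XF_1^3-p_5$. Up to symmetry the others are represented below,
where $i$ stands for $p_i$.
\[
\begin{array}{c|c|c}
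XF_1^3-p_5 & 0\,c\,2\,1\,4\,3 & 1\,0\,3\,2\,4\,c\\
XF_1^3-p_4 & 0\,c\,2\,1\,3\,5 & 1\,0\,3\,2\,c\,5\\
XF_1^3-p_3 & 0\,c\,2\,1\,5\,4 & 1\,0\,2\,4\,c\,5
\end{array}
\qquad
\begin{array}{c|c|c}
XF_6^2-p_4 & c\,0\,d\,2\,1\,3 & 1\,0\,3\,2\,d\,c\\
XF_6^2-p_3 & 0\,d\,2\,1\,c\,4 & c\,1\,0\,2\,4\,d\\
XF_6^2-p_2 & 0\,d\,1\,3\,c\,4 & c\,1\,0\,4\,3\,d
\end{array}
\]
So they are all permutation graphs.
\end{proof}

\section{Conclusion and Perspectives}

The forbidden Seidel minors of permutation graphs can be read off a shortest
forcing sequence at a well chosen vertex. This answers the first question of
\cite{Limouzy}, completes the list given there, and extends the characterization to
comparability graphs.

The original deduction can now be attempted in the opposite direction. Each of
Gallai's minimal non-comparability graphs has a Seidel minor listed in
Theorem~\ref{th:comp}. Is there a short way to recover his whole list from that
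theorem?

\end{document}
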